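\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[The vertex law in thin junctions]{The vertex law for convection-dominated transport in thin junctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study convection--diffusion with diffusivity of order $\eps$ in a junction of tubes of thickness $\eps$. For any number of inlets and outlets, and any bounded velocity field in the node, we identify the limit problem and prove a complete asymptotic expansion. The remainder has the optimal order, uniformly for all $t\ge0$. The outgoing fluxes are obtained from the incoming ones through a positive stochastic matrix, defined by an adjoint cell problem. This answers two questions of Mel'nyk and Rohde and corrects their vertex condition for several outlets. For incompressible flows in dimension at least three, we determine exactly which matrices occur.
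\end{abstract}
\maketitle

\section{Introduction}

\subsection*{Previous results}
Mel'nyk and Rohde \cite{MR1} studied
\[
\partial_tu_\eps-\eps\dv_x(D\nabla_xu_\eps)+\dv_x(Vu_\eps)=0
\]
in a junction $\Omega_\eps\subset\R^3$ of three thin tubes, following the stationary study \cite{MK}. Their velocity is a potential flow in the node, and its axial component is constant across each tube (plug flow). Their main result \cite[Theorem 5.1]{MR1} is a complete expansion on a finite time interval. The stated error of the partial sum of order $M$ is $O(\eps^{M+1-\gamma})$ in the maximum norm and $O(\eps^{M-\gamma})$ for the gradient in $L^2$, where $\frac23<\gamma<1$. In \cite[\S6]{MR1} they ask what happens with $n$ inlets and $m$ outlets, and whether the potential flow assumption can be removed.

Their later papers give finite-order approximations for any number of tubes, with time-dependent velocity and semilinear wall laws \cite{MR2}, expansions for strong wall sources \cite{MR3}, and approximations for a branched fracture in a bulk medium \cite{MR4}. All of them assume potential flow in the node and plug flow in the tubes. They derive one condition from the node, Kirchhoff's mass balance. With two or more outlets this does not determine the outgoing concentrations, and a further rule has to be chosen.

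If one starts from a viscous equation on a metric graph, with continuity at the vertices, the limit rule is perfect mixing \cite{EP}. On the other hand, computations show that mixing in actual junctions can be incomplete \cite{BNS}. I know of no earlier rigorous derivation of the vertex law for a thin junction with several outlets in this regime.

\subsection*{What is new}
\begin{enumerate}
\item The node imposes one condition \emph{for each outlet}, so there is nothing to choose. The vertex law is \eqref{vertex} below. It differs at leading order from the one in \cite{MR1}, whose theorem fails for two outlets (Remark \ref{wrong}).
\item Theorem \ref{main} gives the complete expansion for any number of tubes. The velocity in the node need not be potential, divergence free, tangent to the wall or continuous. The tubes may carry Poiseuille profiles, swirl and partial backflow. Time-dependent velocities and semilinear reactions are allowed.
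\item In dimension three both errors above become $O(\eps^{M+1})$, for partial sums without cut-offs at scale $\eps^\gamma$. The estimates are uniform in time.
\item Theorem \ref{class} classifies the vertex laws of incompressible junctions. Positivity and conservation are the only constraints, even for potential flows.
\end{enumerate}

The role of the sign of the mean drift, for domains with one or two cylindrical ends, is due to Pankratova (Pettersson) and Piatnitski \cite{PP1,PP2}. We also use the Vishik--Lyusternik composite expansion, a Saint-Venant energy argument, and the level-set proof of the maximum principle from \cite[Theorem 8.1]{GT}.

\section{Setting and results}

Let $d\ge2$. Let $\Xi\subset\R^d$ be a connected Lipschitz domain made of a bounded \emph{node} and finitely many \emph{arms} $Z_i=\{z>z_0,\ y\in\omega_i\}$. Here $(z,y)$ are Cartesian coordinates attached to the arm, $z_0\ge0$, and $\omega_i\subset\R^{d-1}$ is a smooth bounded domain. The arms have disjoint closures and meet the node only along their bases. We put $z=z_0$ on the node.

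Cut $Z_i$ at $z=\ell_i/\eps$ to obtain the $i$th \emph{tube}, and call the resulting domain $\Xi^\eps$. Its boundary consists of the \emph{ends} $\{z=\ell_i/\eps\}$ and the \emph{wall}. The thin junction is $\Omega_\eps=\eps\Xi^\eps$. We write $x=\eps\xi$ and $s=\eps z$. Unlabelled spatial derivatives are taken in $\xi$. The problem is
\begin{equation}\label{P}
\begin{aligned}
\eps m\,\partial_tu+\dv(Vu-D\nabla u)&=f_*+\eps f(u)&&\text{in }\Xi^\eps,\\
(D\nabla u-Vu)\cdot\nu&=g_*+\eps g(u)&&\text{on the wall},\\
u&=q_i(t)&&\text{on the $i$th end},
\end{aligned}
\end{equation}
with $u=0$ for $t\le0$. We make three assumptions, with constants $\kappa,\Lambda>0$ and $0<\delta<\min\ell_i/2$.

\smallskip
\noindent\textbf{(H1)} In the node, the coefficients and sources are measurable in $\xi$ and independent of $\eps$. In tube $i$ they are smooth functions of $(s,y,\eps)\in[0,\ell_i]\times\overline\omega_i\times[0,1]$, and $f_*=g_*=0$. In addition, all of them except $m$ and $D$ may depend smoothly on $t\in\R$, and $f,g$ depend smoothly on $u$. The $q_i$ are smooth. These functions and all the derivatives just mentioned are bounded for bounded $u$, and $|\partial_uf|,|\partial_ug|\le\Lambda$. We have $m\ge\kappa$ and $D=D^{T}\ge\kappa\,\mathrm{Id}$. In each of the tube portions $s\le\delta$ and $s\ge\ell_i-\delta$, the matrix $D$ depends only on $y$.

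\smallskip
\noindent\textbf{(H2)} In tube $i$, split $V|_{\eps=0}=(v,b)$ into axial and transverse parts. Then $\dv_yb=0$, $b\cdot\nu=0$ on $\partial\omega_i$, and the flux $Q_i(s,t)=\int_{\omega_i}v\,dy$ satisfies $|Q_i|\ge\kappa$. The \emph{inlets} are $I=\{i:Q_i<0\}$ and the \emph{outlets} are $O=\{j:Q_j>0\}$. We assume $O\ne\emptyset$.

\smallskip
\noindent\textbf{(H3)} The functions $q_i$, $f_*$, $g_*$, $f(0)$ and $g(0)$ vanish for $t\le0$.

\smallskip
For each $\eps$, standard variational theory gives a unique global weak solution $u_\eps$.

\begin{remark}\label{contains}
This setting contains that of \cite[Theorem 5.1]{MR1}. There $f=f_*=0$ and $g_*=-\varphi^{(0)}$. The data are smooth and flat at $t=0$, so they extend to $t\in\R$. A tube of radius $\eps h(s)$ is straightened by dividing the transverse variable by $\vartheta=h/h(0)$. This replaces $(1,D,V)$ by $\vartheta^2(1,GDG^T,GV)$, where
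\[
G=\begin{pmatrix}1&0\\-\eps y\vartheta'/\vartheta&\vartheta^{-1}\mathrm{Id}\end{pmatrix},
\]
and gives $g=-\vartheta\sqrt{1+\eps^2h'^2}\,\varphi^{(i)}$ and $b=0$. Since $h$ is constant near both ends, (H1) holds.

In \cite{MR1} the harmonic gradient in the node is also asked to join the plug flows continuously. By unique continuation this is possible only for the normal components, and we read the hypothesis in that way. The resulting jump is allowed by (H1).
\end{remark}

The \emph{node cell} is $\Xi$, with the coefficients in the arms frozen at $s=\eps=0$ and with $t$ as a parameter. Proposition \ref{psi} shows that for each $j\in O$ the problem
\begin{equation}\label{adj}
\begin{gathered}
\dv(D\nabla\psi_j)+V\cdot\nabla\psi_j=0\ \text{ in }\Xi,\qquad D\nabla\psi_j\cdot\nu=0\ \text{ on }\partial\Xi,\\
\psi_j\to\delta_{jk}\ \text{ at infinity in }Z_k\quad(k\in O)
\end{gathered}
\end{equation}
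has exactly one bounded solution. Nothing is prescribed in an inlet $Z_i$, but $\psi_j$ has a limit $P_{ij}(t)$ there, and
\[
P_{ij}>0,\qquad\sum_{j\in O}P_{ij}=1 .
\]
One may think of $P_{ij}$ as the probability that a particle arriving through $i$ leaves through $j$.

Put $\mu_i=\int_{\omega_i}m$ and $H_i(w,s,t)=\int_{\omega_i}f(w)+\int_{\partial\omega_i}g(w)$, both at $\eps=0$. The \emph{limit problem} is
\begin{gather}
\mu_i\partial_tw^i+\partial_s(Q_iw^i)=H_i(w^i,s,t),\qquad 0<s<\ell_i,\label{edge}\\
(Q_jw^j)(0,t)=\sum_{i\in I}P_{ij}(t)\,(|Q_i|w^i)(0,t)+\int_\Xi f_*\psi_j+\int_{\partial\Xi}g_*\psi_j\quad(j\in O),\label{vertex}
\end{gather}
with $w^i(\ell_i,t)=q_i(t)$ for $i\in I$, and with all $w^i=0$ for $t\le0$. It is solved uniquely along characteristics, first in the inlets and then in the outlets.

Let $\chi_i$ vanish outside $Z_i$. In $Z_i$, let it be a smooth function of $z$ with values in $[0,1]$, equal to $0$ near the base and to $1$ for $z\ge z_0+1$. Let $\eta$ be a smooth cut-off equal to $1$ on $[0,\delta/2]$ and to $0$ on $[\delta,\infty)$. The partial sums are
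\begin{equation}\label{UM}
U_M=\sum_{k=0}^M\eps^k\Big(\eta(s)N_k(\xi,t)+\sum_i\chi_i\Big[W_k^i(s,y,t)+\eta(\ell_i-s)\,\Pi^i_k\big(\tfrac{\ell_i-s}{\eps},y,t\big)\Big]\Big).
\end{equation}

\begin{theorem}\label{main}
Assume \textup{(H1)--(H3)}. There are smooth bounded functions $W_k^i$ and exponentially decaying layers $N_k,\Pi_k^i$, all independent of $\eps$, such that for every $M\ge0$ and $0<\eps<\eps_0$
\begin{equation}\label{est}
\|u_\eps-U_M\|_{L^\infty(\Omega_\eps\times(0,\infty))}
+\frac{\eps}{|\Omega_\eps|^{1/2}}\sup_{t\ge0}\|\nabla_x(u_\eps-U_M)\|_{L^2(\Omega_\eps\times(t,t+1))}\le C_M\eps^{M+1}.
\end{equation}
The leading terms $W_0^i=w^i(s,t)$ solve the limit problem. In particular, for some $\beta>0$,
\[
|u_\eps-w^i|\le C\big(\eps+e^{-\beta s/\eps}+e^{-\beta(\ell_i-s)/\eps}\big)\quad\text{in tube $i$, for all }t\ge0.
\]
For every $M$, the exponent in \eqref{est} is optimal in general.
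\end{theorem}

For $d=3$ the factor $\eps|\Omega_\eps|^{-1/2}$ is of order one.

For the second theorem, fix $t$ and write $Q_i=Q_i(0,t)$. Call the node cell \emph{incompressible} if $\dv V=0$ in $\Xi$ and $V\cdot\nu=0$ on $\partial\Xi$, in the weak sense. Put
\[
\mathcal M=\Big\{\pi\in\R^{I\times O}:\ \pi_{ij}>0,\ \ \sum_j\pi_{ij}=|Q_i|,\ \ \sum_i\pi_{ij}=Q_j\Big\}.
\]
Perfect mixing is the single point $\pi_{ij}=|Q_i|Q_j/\sum_{k\in O}Q_k$ of this set.

\begin{theorem}\label{class}
\textup{(a)} If the node cell is incompressible, then $(|Q_i|P_{ij})\in\mathcal M$.

\textup{(b)} Conversely, let $d\ge3$. Prescribe cross-sections $\omega_i$, constant axial velocities $v_i\ne0$ with $\sum_iQ_i=0$, and $\pi^*\in\mathcal M$. There is a smooth junction with these cross-sections and plug flows, with $D=\mathrm{Id}$ and incompressible potential flow in the node, such that $|Q_i|P_{ij}=\pi^*_{ij}$ for all $i,j$.

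\textup{(c)} Let $I=\{1,2\}$ and $O=\{3,4\}$. Suppose that $(\Xi,D,V)$ is symmetric in a hyperplane, that $Z_1,Z_3$ lie on one side of it, and that $Z_2,Z_4$ are their mirror images. Then $P_{13}>\frac12>P_{14}$. Such a junction never mixes perfectly.
\end{theorem}

By (b), with at least two inlets and two outlets, no vertex rule that uses only the cross-sections and velocities of the tubes can hold for all nodes.

\begin{remark}\label{wrong}
With one outlet, $\psi_j\equiv1$ and \eqref{vertex} is the Kirchhoff condition of \cite{MR1}. With inlet $1$ and outlets $2,3$, the condition $w^2(0,t)=w^1(0,t)$ is imposed in \cite[\S3.2.4]{MR1}. By \eqref{vertex} and (a), the true relation is
\[
w^2(0,t)=w^1(0,t)-\frac1{Q_2}\int_{\partial\Xi}\varphi^{(0)}\psi_2,\qquad\text{where }\psi_2>0 .
\]
Take $\varphi^{(0)}\le0$, not identically zero, and all other data zero. Then \cite[Theorem 5.1]{MR1} predicts the limit $0$ in tube $2$, whereas the true limit is nonzero.

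The cause is \cite[Proposition 3.1]{MR1}, a criterion also used in \cite{MR2,MR3}. It asserts that the node problem has a decaying solution whenever the total source vanishes. By Propositions \ref{cell} and \ref{psi} below, the source must be orthogonal to every $\psi_j$. Vanishing of the total source is only the sum of these conditions.
\end{remark}

\section{Cell problems}

A \emph{cell} is either the node cell or the \emph{end cell} of a tube. The latter is the half-cylinder $\{\zeta>0\}\times\omega_i$, where $\zeta=(\ell_i-s)/\eps$. Its coefficients are frozen at $s=\ell_i$, $\eps=0$, and it has a Dirichlet condition on its base. In this section we treat it as a single arm and write $z$ for $\zeta$, with $z_0=0$.

In every arm of a cell, $D$ and $V=(v,b)$ are independent of $z$. Here $v$ is the component in the direction $\mathbf e$ of increasing $z$. The arm is \emph{outgoing} if $Q=\int_\omega v>0$, and \emph{incoming} otherwise. Thus the arm of the end cell of an inlet is outgoing.

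Test functions are $H^1$ functions with bounded support that vanish on the Dirichlet boundary. Set
\[
\langle Au,\phi\rangle=a(u,\phi)=\int(D\nabla u-Vu)\cdot\nabla\phi .
\]
A \emph{triple} $R=(R^0,R^1,R^\partial)$ acts by
\[
\langle R,\phi\rangle=\int(R^0\phi+R^1\cdot\nabla\phi)+\int_{\rm wall}R^\partial\phi .
\]
We call $\psi$ an \emph{adjoint solution} if $a(\phi,\psi)=0$ for all test functions $\phi$. We use the cut-offs $\tau_n=\min\{1,(n+1-z)^+\}$ and the bounded set $K=\{z<z_0+1\}$.

We need two standard facts about equations with bounded measurable coefficients.
\begin{itemize}
\item[(R1)] If $Au+\lambda u=R$, with fixed $\lambda\ge0$ and zero Dirichlet data, then for every $n$
\[
\|u\|_{L^\infty(|z-n|<1)}\le C\big(\|u\|_{L^2(|z-n|<2)}+\|R\|_{L^\infty(|z-n|<2)}\big).
\]
The estimate is local. It also holds in $\Xi^\eps$, uniformly in $\eps$ and $t$.
\item[(R2)] Adjoint solutions obey the strong maximum principle. They are continuous up to the wall, and nonnegative ones obey Harnack's inequality up to the wall.
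\end{itemize}
These follow from \cite[Theorems 8.17, 8.19, 8.20, 8.22]{GT} by flattening the boundary and reflecting, evenly across the wall and oddly across a Dirichlet end. In flattened coordinates the wall term can be absorbed in $R^1$.

By (H2), integration by parts in an arm $Z$ shows that constants solve the homogeneous equation in $Z$, and that
\begin{equation}\label{Achi}
A\chi_i=(v\chi_i',\,D\nabla\chi_i,\,0).
\end{equation}
It also gives, for a weight $r(z)\ge0$ with $(r+|r'|)(u^2+|\nabla u|^2)$ integrable,
\begin{equation}\label{id}
\int_Z(D\nabla u-Vu)\cdot\nabla(ru)=\int_Z\Big(rD\nabla u\cdot\nabla u+r'u\,D\nabla u\cdot\mathbf e-\tfrac12r'vu^2\Big)+\tfrac12\int_{z=z_0}rvu^2 .
\end{equation}

Let $\rho=1$ in the node and $\rho=e^{-2\beta\sigma(z-z_0)}$ in an arm, where $\sigma=\operatorname{sign}Q$. Let $X$ and $Y$ be the closures of the test functions in the norms
\[
\|u\|_X^2=\int\rho\,(u^2+|\nabla u|^2),\qquad\|u\|_Y^2=\int\rho^{-1}(u^2+|\nabla u|^2).
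\]
Then $a$ is bounded on $X\times Y$, and $u\mapsto\rho u$ is an isomorphism $X\to Y$. Throughout, $\beta>0$ is sufficiently small. Constants may depend on $\beta$, except for those named $c_0,C_0$.

\begin{lemma}\label{garding}
For $u\in X$ we have $a(u,\rho u)\ge c\|u\|_X^2-C\|u\|^2_{L^2(K)}$, uniformly in $t$.
\end{lemma}

\begin{proof}
Split $u$ on a cross-section into its mean and the rest. Since $|Q|\ge\kappa$, Poincar\'e's inequality gives
\[
\sigma\int_\omega vu^2\ge c_0\int_\omega u^2-C_0\int_\omega|\nabla_yu|^2 .
\]
So for $r=\rho$ the volume integral on the right of \eqref{id} is at least
\[
\int_Z\rho\big((\kappa-C_0\beta)|\nabla u|^2-C_0\beta|u||\nabla u|+c_0\beta u^2\big).
\]
For small $\beta$ this quadratic form is positive definite. The base terms and the drift term in the node are bounded by $\alpha\|\nabla u\|^2_{L^2(K)}+C_\alpha\|u\|^2_{L^2(K)}$ for any $\alpha>0$.
\end{proof}

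Let $\psi$ be an adjoint solution, and let $\theta\in Y$ satisfy $\nabla\theta=\nabla\psi$ a.e.\ on $\{\theta\ne0\}$. The form $a$ contains its second argument only through the gradient. Hence $a(\tau_n\theta/\rho,\theta)=a(\tau_n\theta/\rho,\psi)=0$. Letting $n\to\infty$ and using Lemma \ref{garding}, we get
\begin{equation}\label{trunc}
\|\theta\|_Y\le C\|\theta\|_{L^2(K)} .
\end{equation}

\begin{lemma}\label{iso}
\textup{(i)} An adjoint solution with $\psi^+\in Y$ satisfies $\psi\le0$.

\textup{(ii)} The map $A:X\to Y^*$ is an isomorphism, and $\|A^{-1}\|$ is bounded uniformly in $t$.
\end{lemma}

\begin{proof}
(i) Suppose that $k^*=\sup\psi>0$. For $0\le k<k^*$, apply \eqref{trunc} to $\theta=(\psi-k)^+\ne0$. The H\"older and Sobolev inequalities give
\[
\|\theta\|_Y\le C|K\cap\{\psi>k\}|^\alpha\|\theta\|_Y
\]
for some $\alpha>0$. So $|K\cap\{\psi>k\}|\ge c>0$, independently of $k$. Hence $k^*$ is finite and is attained on a set of positive measure. By (R2), $\psi\equiv k^*$. But $Y$ contains no positive constant, because the cell has an outgoing arm or a Dirichlet base.

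(ii) By Lemma \ref{garding}, the Lax--Milgram lemma and Rellich's theorem, $A$ is Fredholm of index zero. By (i), applied to $\pm\psi$, its adjoint is injective. So $A$ is invertible.

If uniformity failed, there would be $u_n$ and $t_n$ with $\|u_n\|_X=1$ and $A(t_n)u_n\to0$. Along a subsequence, $V(t_n)\to V_\infty$ weakly-$*$ in $L^\infty$, and $u_n\to u$ weakly in $X$ and strongly in $L^2$ on bounded sets. The field $V_\infty$ satisfies the same bounds and the same conditions in the arms, so its operator $A_\infty$ is invertible. Since $A_\infty u=0$, we get $u=0$. This contradicts Lemma \ref{garding}.
\end{proof}

\begin{lemma}\label{SV}
Let $Z$ be an incoming or outgoing arm. Suppose that $a(u,\phi)=\langle R,\phi\rangle$ for test functions supported in $\{z>z_0\}\cap\overline Z$, and that
\[
\mathcal K=\|e^{-\beta z}u\|_{H^1(Z)}+\|e^{\beta z}R\|_{L^2}<\infty .
\]
Then there is a constant $u_\infty$ with $|u_\infty|+\|e^{\beta z}(u-u_\infty)\|_{H^1(Z)}\le C\mathcal K$.
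\end{lemma}

\begin{proof}
Let $\mathcal J(z)=\int_\omega(Vu-D\nabla u+R^1)\cdot\mathbf e\,dy$. Test functions depending only on $z$ give $\mathcal J'=\int_\omega R^0+\int_{\partial\omega}R^\partial$. So $\mathcal J$ has a limit $\mathcal J_\infty$, and Young's convolution inequality gives
\[
|\mathcal J_\infty|+\|e^{\beta z}(\mathcal J-\mathcal J_\infty)\|_{L^2}\le C\mathcal K .
\]
Put $u_\infty=\mathcal J_\infty/Q$ and $\tilde u=u-u_\infty$. Then $\tilde u$ solves the same equation, and
\[
\int_\omega v\tilde u=\int_\omega D\nabla u\cdot\mathbf e+h(z),\qquad\|e^{\beta z}h\|_{L^2}\le C\mathcal K .
\]
Since $|Q|\ge\kappa$, this identity and Poincar\'e's inequality control the mean of $\tilde u$ on each cross-section. Hence
\begin{equation}\label{poinc}
\|\tilde u(z,\cdot)\|_{L^2(\omega)}\le C_0\big(\|\nabla u(z,\cdot)\|_{L^2(\omega)}+|h(z)|\big)\quad\text{for a.e. }z.
\end{equation}

Let $r_n=\min\{e^{2\beta z},e^{2\beta(2n-z)}\}$. Then $|r_n'|=2\beta r_n$, and $E_n=\int_Zr_n|\nabla u|^2$ is finite. Test the equation for $\tilde u$ with $\chi r_n\tilde u$, where $\chi$ is the cut-off of the arm. By \eqref{id} and \eqref{poinc},
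\[
\kappa E_n\le C_0\beta E_n+C\mathcal KE_n^{1/2}+C\mathcal K^2 .
\]
For small $\beta$ this gives $E_n\le C\mathcal K^2$. Let $n\to\infty$ and use \eqref{poinc} again.
\end{proof}

Write $C_b^\infty$ for smooth functions of $t\in\R$ with all derivatives bounded. Call a function $N$ \emph{decaying} if $e^{\beta z}N\in C_b^\infty(\R;H^1\cap L^\infty)$ for some $\beta>0$. Call a triple $R$ decaying if $e^{\beta z}R\in C_b^\infty(\R;L^2\cap L^\infty)$ for some $\beta>0$. Multiplication by powers of $z$ preserves both classes.

\begin{proposition}\label{cell}
Prescribe a decaying triple $R$ and a function $c_i\in C_b^\infty$ for each incoming arm. In an end cell, also prescribe Dirichlet data that are smooth in $(y,t)$ with bounded derivatives. Then there are unique $c_j\in C^\infty_b$ for the outgoing arms, and a unique decaying $N$, such that $u=N+\sum_kc_k\chi_k$ solves $Au=R$ with these data.
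\end{proposition}

\begin{proof}
Subtract the incoming terms, using \eqref{Achi}, and a smooth extension of the Dirichlet data with bounded support. We may then assume that both vanish. Any solution of the stated form lies in $X$ for small $\beta$, so it is unique.

For fixed $t$ let $u=A^{-1}R$. Apply Lemma \ref{SV} in the outgoing arms to define $c_j$ and $N$. Then apply (R1) to $AN=R-\sum c_jA\chi_j$. This gives
\[
\sum|c_j|+\|e^{\beta z}N\|_{H^1\cap L^\infty}\le C\|e^{\beta z}R\|_{L^2\cap L^\infty}.
\]
So the solution operators $S(t):R\mapsto((c_j),N)$ are uniformly bounded between two fixed Banach spaces. The time-dependent part of $A$ is
\[
T(t):((c_j),N)\mapsto\Big(v\sum c_j\chi_j',\,-VN,\,0\Big).
\]
It acts between the same spaces in the opposite direction and is $C_b^\infty$ in operator norm. The identity $S(t')-S(t)=S(t')\,(T(t)-T(t'))\,S(t)$ gives $\partial_tS=-S(\partial_tT)S$. By induction, $S$ is $C_b^\infty$.
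\end{proof}

\begin{proposition}\label{psi}
Problem \eqref{adj} has a unique bounded solution. It converges exponentially to a constant $P_{ij}>0$ in each inlet. Moreover $\psi_j>0$ on $\overline\Xi$ and $\sum_j\psi_j=1$. In the node cell, the constants of Proposition \ref{cell} satisfy
\begin{equation}\label{green}
Q_jc_j=\sum_{i\in I}P_{ij}|Q_i|c_i+\langle R,\psi_j\rangle\qquad(j\in O).
\end{equation}
\end{proposition}

\begin{proof}
The functional $a(\cdot,\chi_j)$ has bounded support. So Lemma \ref{iso}(ii) gives an adjoint solution $\psi_j\in\chi_j+Y$. For $\phi$ supported in an arm, (H2) gives $a(\phi,\psi)=\int(D\nabla\psi+V\psi)\cdot\nabla\phi$. Thus Lemma \ref{SV} and (R1) apply there with $-V$ in place of $V$. They show that $\psi_j$ is bounded and converges exponentially in every arm, both uniformly and in $H^1$.

Let $\psi$ be the difference of two bounded solutions of \eqref{adj}, and let $k>0$. Then $(\pm\psi-k)^+$ vanishes far out in the outlets, and it lies in $Y$ by Caccioppoli's inequality. Lemma \ref{iso}(i) gives $|\psi|\le k$. This proves uniqueness. The same argument gives $\sum_j\psi_j=1$ and $\psi_j\ge0$. By (R2), $\psi_j>0$ on $\overline\Xi$.

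For an inlet $i$, let $k>0$ be the minimum of $\psi_j$ on $\overline{Z_i\cap K}$. The function $\theta=\min\{\psi_j-k,0\}\mathbf 1_{Z_i}$ lies in $Y$ and vanishes on $K$. By \eqref{trunc}, $\theta=0$. So $P_{ij}\ge k$.

Finally, since $a(\tau_nu,\psi_j)=0$,
\[
\langle R,\tau_n\psi_j\rangle=a(u,\tau_n\psi_j)-a(\tau_nu,\psi_j)=\int(\psi_jD\nabla u-uD\nabla\psi_j-u\psi_jV)\cdot\nabla\tau_n .
\]
As $n\to\infty$, the right side tends to $Q_jc_j+\sum_{i\in I}Q_ic_iP_{ij}$. This is \eqref{green}.
\end{proof}

\section{Construction of the expansion}

Let $A_\eps$ be the operator of the form $a$ on $\Xi^\eps$, with the actual coefficients. Put
\[
\mathcal L=\eps m\partial_t+A_\eps,\qquad F(u)=(f(u),0,g(u)),\qquad F_*=(f_*,0,g_*).
\]
The equation and wall condition in \eqref{P} read $\mathcal P(u):=\mathcal Lu-F_*-\eps F(u)=0$.

\begin{proposition}\label{formal}
Assume only \textup{(H1)} and \textup{(H2)}. The coefficients in \eqref{UM} can be chosen, for all $t\in\R$, so that the following holds for every $M$. We have $U_M=q_i$ on the ends, and $\mathcal P(U_M)$ is represented by a triple $R$ with
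\[
\sup_{t\in\R}\big(\|R\|_{L^\infty}+\|\partial_tR\|_{L^\infty}\big)\le C_M\eps^{M+1}.
\]
Under \textup{(H3)}, the coefficients vanish for $t\le0$, and $(W_0^i)$ solves the limit problem.
\end{proposition}

\begin{proof}
Write $\mathbf W^i=\sum_{k\le M}\eps^kW_k^i$, and define $\mathbf N$ and $\mathbf\Pi^i$ in the same way.

\emph{Step 1: three residuals.} On functions of $(s,y,t)$ we have $\nabla=(\eps\partial_s,\nabla_y)$. Put $J=V\mathbf W^i-D\nabla\mathbf W^i=(J_z,J_y)$. The tube residual is
\[
\mathcal T^i=\big(\eps m\partial_t\mathbf W^i+\eps\partial_sJ_z+\dv_yJ_y,\ 0,\ -J_y\cdot\nu\big)-\eps F(\mathbf W^i).
\]
For a cut-off $\chi$, define $\langle\chi R,\phi\rangle=\langle R,\chi\phi\rangle$. Then
\begin{equation}\label{comm}
[\mathcal L,\chi]W:=\mathcal L(\chi W)-\chi\mathcal LW=\big((VW-D\nabla W)\cdot\nabla\chi,\ WD\nabla\chi,\ 0\big).
\end{equation}
The node and end residuals are
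\begin{align*}
\mathcal N&=\mathcal L\mathbf N+\sum_i[\mathcal L,\chi_i]\mathbf W^i-F_*-\eps\Big(F\big(\mathbf N+\sum_i\chi_i\mathbf W^i\big)-\sum_i\chi_iF(\mathbf W^i)\Big),\\
\mathcal B^i&=\mathcal L\mathbf\Pi^i-\eps\big(F(\mathbf W^i+\mathbf\Pi^i)-F(\mathbf W^i)\big).
\end{align*}
With these definitions,
\begin{equation}\label{split}
\mathcal P(U_M)=\sum_i\chi_i\mathcal T^i+\eta(s)\mathcal N+\sum_i\eta(\ell_i-s)\mathcal B^i+\mathcal E .
\end{equation}
The triple $\mathcal E$ is supported where $s$ or $\ell_i-s$ lies in $[\delta/2,\delta]$. There it is bounded by a constant times the size of the corresponding layer and its gradient.

Expand $\mathcal T^i$ in powers of $\eps$ at fixed $(s,y,t)$. Expand $\mathcal N$ at fixed $(\xi,t)$, with $s=\eps z$. Expand $\mathcal B^i$ at fixed $(\zeta,y,t)$, with $s=\ell_i-\eps\zeta$. The Taylor coefficients $\mathcal T_k^i,\mathcal N_k,\mathcal B^i_k$ do not depend on $M\ge k$. We shall make all of them vanish as functionals.

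\emph{Step 2: the tubes.} Drop the index $i$. Write $W_k=w_k(s,t)+W_k^\perp$, with $\int_\omega W_k^\perp=0$. Let $D'$ be the transverse block of $D|_{\eps=0}$. Then
\[
\mathcal T_k=\big(\dv_y(bW_k^\perp-D'\nabla_yW_k^\perp),\ 0,\ D'\nabla_yW_k^\perp\cdot\nu\big)+\text{terms determined by }W_0,\dots,W_{k-1}.
\]
Let $[\mathcal T]$ be the integral of the first component over $\omega$ plus that of the last over $\partial\omega$. By (H2), the cross-sectional operator above is coercive on functions of mean zero. So if $[\mathcal T_k]=0$, the equation $\mathcal T_k=0$ determines a unique $W_k^\perp$. It is smooth with bounded derivatives if the earlier terms are. In particular $W_0^\perp=0$.

The divergence theorem gives
\[
[\mathcal T]=\eps\Big(\partial_t\int_\omega m\mathbf W+\partial_s\int_\omega J_z-\int_\omega f(\mathbf W)-\int_{\partial\omega}g(\mathbf W)\Big).
\]
Hence $[\mathcal T_1]=0$ is equation \eqref{edge} for $w_0$. For $k\ge1$, the condition $[\mathcal T_{k+1}]=0$ reads
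\[
\mu\partial_tw_k+\partial_s(Qw_k)=\partial_wH(w_0,s,t)\,w_k+h_k ,
\]
where $h_k$ is determined by $W_0,\dots,W_{k-1}$ and $W_k^\perp$.

Along the characteristics $dt/ds=\mu/Q$, these are globally Lipschitz ordinary differential equations on the finite interval $[0,\ell]$. So an upstream value in $C_b^\infty$ determines $w_k$, with all derivatives bounded on $[0,\ell]\times\R$. Upstream means $s=\ell$ for an inlet and $s=0$ for an outlet.

\emph{Step 3: the cells.} By \eqref{Achi} and \eqref{comm}, the equation $\mathcal N_k=0$ has the form
\begin{equation}\label{Nk}
A\Big(N_k+\sum_iw_k^i(0,t)\chi_i\Big)=R_k,\qquad\text{with }R_0=F_* .
\end{equation}
The equation $\mathcal B_k^i=0$ and the Dirichlet condition form the end cell problem
\begin{equation}\label{Pik}
A\big(\Pi_k^i+w_k^i(\ell_i,t)\big)=R_k^i,\qquad\big(\Pi^i_k+w_k^i(\ell_i,t)\big)\big|_{\zeta=0}=\delta_{k0}q_i-W_k^{i\perp}\big|_{s=\ell_i},
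\end{equation}
with $R^i_0=0$. The triples $R_k$ and $R_k^i$ depend only on terms of order less than $k$ and on the $W_k^{i\perp}$.

These triples are decaying. Indeed, $D$ is independent of $s$ and $\eps$ near both ends of a tube, so they contain no gradient of an earlier layer. Outside a bounded set, each of their terms is an earlier layer, or its time derivative, times a factor of polynomial growth in $z$ or $\zeta$.

\emph{Step 4: induction.} Suppose that all terms of order less than $k$, and the $W_k^{i\perp}$, are known. Proceed in the direction of the flow.
\begin{enumerate}
\item For $i\in I$, the arm of the end cell is outgoing. Proposition \ref{cell}, applied to \eqref{Pik}, gives $\Pi_k^i$ and $w_k^i(\ell_i,\cdot)$. Step 2 then gives $w_k^i$.
\item Proposition \ref{cell}, applied to \eqref{Nk}, gives $N_k$ and $w_k^j(0,\cdot)$ for all $j\in O$. Step 2 then gives $w_k^j$.
\item For $j\in O$, the arm of the end cell is incoming and $w_k^j(\ell_j,\cdot)$ is known. So \eqref{Pik} gives $\Pi_k^j$.
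\item Since $[\mathcal T^i_{k+1}]=0$, Step 2 gives $W_{k+1}^{i\perp}$ for all $i$.
\end{enumerate}
For $k=0$ and $i\in I$, the solution of \eqref{Pik} is the constant $q_i$, so $w_0^i(\ell_i,\cdot)=q_i$. Formula \eqref{green}, applied to \eqref{Nk} with $k=0$, is \eqref{vertex}.

Time increases downstream along characteristics, and the cell problems are solved at fixed $t$. So under (H3) all terms vanish for $t\le0$.

\emph{Step 5: remainders.} Taylor's formula gives $\mathcal T^i=O(\eps^{M+1})$. In $\mathcal N$, the term $(0,D\nabla\mathbf N,0)$ is a polynomial of degree at most $M$ in $\eps$, so it leaves no Taylor remainder. For $\eps z\le\delta$, the $(M+1)$st $\eps$-derivative of the other terms is bounded by $C(1+z)^{M+1}e^{-\beta z}$. So $\eta\mathcal N$ is represented by a triple of size $O(\eps^{M+1})$. The same argument applies to $\mathcal B^i$ and to the time derivatives.

In the part $z>z_0+1$ of any cell, the wall and the coefficients are smooth. There the right sides of \eqref{Nk} and \eqref{Pik} are smooth expressions in earlier layers. By local elliptic regularity and induction, all derivatives of the layers decay exponentially for $z\ge z_0+2$. Hence $\mathcal E$ and $\partial_t\mathcal E$ are $O(e^{-c/\eps})$, and \eqref{split} completes the proof.
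\end{proof}

We next remove the divergence part of the residual.

\begin{lemma}\label{corr}
Under \textup{(H1)} and \textup{(H2)} there is $\widehat U_M=U_M-r$, with $r=0$ on the ends, such that $\mathcal P(\widehat U_M)=(h^0,0,h^\partial)$ and
\[
\|r\|_{H^1(\Xi^\eps)}+\|r\|_{L^\infty}+\|h^0\|_{L^\infty}+\|h^\partial\|_{L^\infty}\le C_M\eps^{M+1/2}\qquad(t\in\R).
\]
Under \textup{(H3)}, $r=0$ for $t\le0$.
\end{lemma}

\begin{proof}
Fix $\lambda$ so large that $A_\eps+\lambda$ is coercive on $H^1(\Xi^\eps)$, uniformly in $\eps$ and $t$. For each $t$, solve $(A_\eps+\lambda)r=R$ with $r=0$ on the ends. The volume of $\Xi^\eps$ and the area of its wall are $O(\eps^{-1})$, so $\|R\|_{L^2}\le C\eps^{M+1/2}$. Coercivity and (R1) give the bounds on $r$.

The same bounds hold for $\partial_tr$, since $(A_\eps+\lambda)\partial_tr=\partial_tR+(0,r\partial_tV,0)$. Finally,
\[
\mathcal P(\widehat U_M)=(\lambda r-\eps m\partial_tr,\,0,\,0)+\eps\big(F(U_M)-F(U_M-r)\big).\qedhere
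\]
\end{proof}

\section{Stability and proof of Theorem \ref{main}}

In the node, $\dv_xV$ may have size $\eps^{-1}$ and either sign, or fail to be a function. The usual maximum principle then gives no useful bound. We use the expansion itself to build a barrier.

\begin{lemma}\label{stab}
Let $\eps<\eps_0$ and $\gamma>0$. Let $E$ be a weak solution of $\mathcal LE=(h^0,0,h^\partial)$ for $t>0$ that vanishes at $t=0$ and on the ends. Suppose that $|h^0|,|h^\partial|\le\eps(\gamma+\Lambda|E|)$ pointwise. Then $|E|\le C\gamma$, with $C$ independent of $\eps$ and $t$.
\end{lemma}

\begin{proof}
Keep $m,D,V$, and take the auxiliary data
\[
q_i=f_*=g_*=0,\qquad f(u)=g(u)=2+\Lambda\sqrt{1+u^2}\qquad(t\in\R).
\]
They satisfy (H1). Let $B=\widehat U_1$ be given by Lemma \ref{corr}. Its residual is $O(\eps^{3/2})$. So for small $\eps$ and all $t\in\R$,
\begin{equation}\label{B}
|B|\le C,\qquad\mathcal LB=(f_B,0,g_B),\qquad f_B,\,g_B\ge\eps(1+\Lambda|B|),
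\end{equation}
and $B=0$ on the ends.

We claim that $B\ge0$. Let $B^-=\max\{-B,0\}$ and $\mathcal Y(t)=\int mB^-$. As in the proof of Kato's inequality, test \eqref{B} with $\min\{nB^-,1\}$ and integrate over $(t_1,t_2)$. The diffusion term is nonpositive. The drift term is bounded by $C\iint_{\{-1/n<B<0\}}|\nabla B|$, which tends to $0$ as $n\to\infty$. In the limit,
\[
\mathcal Y(t_1)-\mathcal Y(t_2)\ge\int_{t_1}^{t_2}|\{B<0\}|\,dt\ge c\int_{t_1}^{t_2}\mathcal Y\,dt .
\]
So $\mathcal Y$ is nonincreasing, and $c(t_2-t_1)\mathcal Y(t_2)\le\mathcal Y(t_1)\le C|\Xi^\eps|$. Letting $t_1\to-\infty$ gives $\mathcal Y\equiv0$, as claimed.

Now let $\theta=(E-\gamma B)^+$. It vanishes at $t=0$ and on the ends. Where $\theta>0$ we have $|E|=\gamma B+\theta$. There, by \eqref{B}, both $h^0-\gamma f_B$ and $h^\partial-\gamma g_B$ are at most $\eps\Lambda\theta$. Testing with $\theta$ gives
\[
\frac\eps2\frac{d}{dt}\int m\theta^2+\kappa\int|\nabla\theta|^2\le C\int\theta|\nabla\theta|+\eps\Lambda\Big(\int\theta^2+\int_{\rm wall}\theta^2\Big).
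\]
The trace inequality and Gronwall's lemma, for fixed $\eps$, give $\theta=0$. The same argument applies to $-E$. So $|E|\le\gamma B\le C\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $E=u_\eps-\widehat U_{M+2}$. Then
\[
\mathcal LE=\eps\big(F(u_\eps)-F(\widehat U_{M+2})\big)-\mathcal P(\widehat U_{M+2}).
\]
By Lemma \ref{corr}, Lemma \ref{stab} applies with $\gamma=C\eps^{M+3/2}$. So $|E|\le C\eps^{M+3/2}$. Testing the equation with $E$ now gives
\[
\frac1{|\Xi^\eps|}\int_t^{t+1}\!\!\int_{\Xi^\eps}|\nabla E|^2\le C\eps^{2M+3}.
\]
By \eqref{UM} and Lemma \ref{corr}, $\widehat U_{M+2}-U_M$ is $O(\eps^{M+1})$ uniformly, and so is the root mean square of its $\xi$-gradient. Since $\nabla_\xi=\eps\nabla_x$, this proves \eqref{est}.

For optimality, take an inlet with $m=1$, $D=\mathrm{Id}$, $V=(-1,0)$, $f=g=0$ and end value $q\not\equiv0$. Put $\sigma=\ell-s$. In this tube $W_k=w_k$, where
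\[
(\partial_t+\partial_\sigma)w_k=\partial_\sigma^2w_{k-1},\qquad w_k|_{\sigma=0}=\delta_{k0}q,\qquad w_{-1}=0 .
\]
At fixed $t-\sigma$, the function $w_k$ is a polynomial in $\sigma$ with leading term $\sigma^kq^{(2k)}(t-\sigma)/k!$. By (H3), $q$ is not a polynomial, so $w_{M+1}\not\equiv0$. Estimate \eqref{est} for $M+1$ then gives $\|u_\eps-U_M\|_{L^\infty}\ge c\,\eps^{M+1}$ for small $\eps$.
\end{proof}

\section{Proof of Theorem \ref{class}}

\subsection*{Part (a)}
In an incompressible cell, $u\equiv1$ solves $Au=0$. So \eqref{green} gives $\sum_i|Q_i|P_{ij}=Q_j$. The other conditions are contained in Proposition \ref{psi}.

\subsection*{Part (c)}
Let $\Xi^+$ be the open half of $\Xi$ that contains $Z_1$ and $Z_3$. It is connected, as one sees by folding paths across the mirror. By uniqueness, the reflection exchanges $\psi_3$ and $\psi_4$. So $\psi=\psi_3-\psi_4$ vanishes on the mirror. It tends to $1$ in $Z_3$.

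Thus $(-\psi-k)^+\mathbf 1_{\Xi^+}\in Y$ for $k\ge0$, and \eqref{trunc} applies to these functions. If $\psi$ were negative somewhere in $\Xi^+$, the proof of Lemma \ref{iso}(i) would make it a negative constant there, which is impossible. So $\psi\ge0$ in $\Xi^+$.

By (R2), $\psi$ has a positive minimum $k$ on $\overline{Z_1\cap K}$. Applying \eqref{trunc} to $\min\{\psi-k,0\}\mathbf 1_{Z_1}$ gives $P_{13}-P_{14}\ge k>0$. Since $P_{13}+P_{14}=1$, the claim follows.

\subsection*{Part (b)}
We join every inlet to every outlet by a long pipe inside the node, and then adjust the widths of the pipes.

\emph{The junctions.} Choose disjoint closed balls $S_{ik}\subset\R^{d-1}$ of volume $\pi^*_{ik}$, arranged in a widely spaced rectangular array indexed by $I\times O$. This uses $d\ge3$. Take the pipes $(-2,2)\times S_{ik}$. In $\{\xi_1\le-2\}$, join the pipes of row $i$ smoothly to each other and to the arm $Z_i$, keeping different rows apart. In $\{\xi_1\ge2\}$, join column $k$ to $Z_k$ in the same way. Let the node include a short straight collar of each arm.

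Let $\mathcal U\subset\mathcal M$ be a small closed ball about $\pi^*$ in the affine hull of $\mathcal M$. For $\pi\in\mathcal U$, dilate each pipe slightly about its axis so that its cross-section has volume $\pi_{ik}$ for $|\xi_1|\le1$. Cut off the dilation smoothly in $1<|\xi_1|<2$. Then cut at $\xi_1=0$, translate the right half by $L\ge1$, and insert straight pipes $T_{ik}$ occupying $0<\xi_1<L$.

Removing the $T_{ik}$ from the node leaves one \emph{chamber} for each arm. The shapes of the chambers do not depend on $L$. In the node let $V=\nabla p$, where $p$ is harmonic, $\partial_\nu p=v_i$ on the base of $Z_i$, and $\partial_\nu p=0$ on the wall. Even reflection of $p-v_iz$ across each base shows that $p$ is smooth up to the boundary. The resulting cell is incompressible. The constants below are independent of $L$ and of $\pi\in\mathcal U$.

\emph{The flow in the pipes.} Let $\widetilde V=\mathbf e_1$ in every $T_{ik}$. In each chamber, let $\widetilde V$ be the harmonic gradient whose normal component matches $\mathbf e_1$ at the mouths of the pipes, equals $v_i$ on the base, and vanishes on the wall. These Neumann problems are solvable because $\pi\in\mathcal M$. Their solutions have uniformly bounded energy.

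The field $\widetilde V-V$ is divergence free in the node and has zero normal trace. So it is orthogonal to all gradients. As in the hypercircle method of Prager and Synge, take $\tilde p=\min\{\xi_1^+,L\}$ and obtain, with norms over the node,
\begin{equation}\label{plug}
\|\widetilde V-V\|_{L^2}\le\|\widetilde V-\nabla\tilde p\|_{L^2}\le C .
\end{equation}

\emph{The matrix for large $L$.} Fix $j\in O$. Test \eqref{adj} with $\tau_n\psi_j$ and let $n\to\infty$. Incompressibility gives
\begin{equation}\label{en}
\int_\Xi|\nabla\psi_j|^2=\tfrac12\Big(Q_j-\sum_{i\in I}|Q_i|P_{ij}^2\Big)\le C .
\end{equation}
The field $\nabla\psi_j+\psi_jV$ is divergence free and tangent to the wall. Let $\Phi_{ik}$ be its flux through $T_{ik}$ in the direction $\mathbf e_1$. Average this flux along the pipe. By \eqref{plug}, \eqref{en} and $0\le\psi_j\le1$,
\[
\Phi_{ik}=\frac1L\int_{T_{ik}}\psi_j+O(L^{-1/2}),\qquad\text{so}\qquad-CL^{-1/2}\le\Phi_{ik}\le\pi_{ik}+CL^{-1/2}.
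\]
The flux of the same field through any arm $Z_k$ is $Q_k$ times the limit of $\psi_j$ in that arm. So the balance in the chamber of outlet $k$ reads
\[
\sum_i\Phi_{ik}=\delta_{jk}Q_k=\delta_{jk}\sum_i\pi_{ik}.
\]
Together with the two-sided bounds, this forces $\Phi_{ik}=\delta_{jk}\pi_{ik}+O(L^{-1/2})$. The balance in the chamber of inlet $i$ then gives
\begin{equation}\label{close}
|Q_i|P_{ij}=\sum_k\Phi_{ik}=\pi_{ij}+O(L^{-1/2}).
\end{equation}

\emph{Exact realization.} Let $\Gamma_L(\pi)=(|Q_i|P_{ij})$. By (a), it lies in $\mathcal M$.

For fixed $L$, the map $\Gamma_L$ is continuous. Indeed, the junctions are images of a single one under diffeomorphisms that depend smoothly on $\pi$ and equal the identity near the arms. After pulling back, $D$ and $V$ depend continuously on $\pi$ in $L^\infty$, by Schauder estimates for $p$. By Lemma \ref{iso}(ii), $\psi_j-\chi_j\in Y$ is continuous in $\pi$. Hence so is
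\[
Q_iP_{ij}=\int_{Z_i\cap K}(\partial_z\psi_j+v_i\psi_j).
\]

By \eqref{close}, for large $L$ the continuous map $\pi\mapsto\pi^*+\pi-\Gamma_L(\pi)$ sends $\mathcal U$ into itself. Brouwer's theorem gives a fixed point $\pi$, and $\Gamma_L(\pi)=\pi^*$. \qed

\end{document}
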